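\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cw}{{\cal W}}
\newcommand{\ca}{{\cal A}}
\newcommand{\cb}{{\cal B}}
\newcommand{\cf}{{\cal F}}
\newcommand{\ck}{{\cal K}}
\newcommand{\cq}{{\cal Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\hv}{h^\vee}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}

\title{\bf Strings from Arbitrary Hamiltonian Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
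\maketitle

\begin{abstract}
We construct and classify string BRST charges for the $W$-algebras obtained by
quantum Hamiltonian reduction. Take any $sl(2)$ embedding in a simple Lie algebra
and any level $k$. We prove that the $W$-algebras at levels $k$ and $k'=-k-2\hv$,
with one ghost pair for each generator, carry a nilpotent BRST charge with a
polynomial current. This charge is universal: a chiral algebra can be coupled to
the $W$-algebra at level $k$ by a BRST charge if and only if it realizes the one
at level $k'$, and every such charge is a canonical transform of ours. In
particular, every principal $W$-algebra has a critical BRST charge, unique up to
canonical transformations. The theorems also hold for basic Lie superalgebras.
There the current is polynomial for all minimal embeddings, and a formal series
in general.
\end{abstract}

\section{Introduction}

The physical states of a string are defined by a nilpotent BRST charge. When the
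worldsheet gauge algebra is linear, a single formula gives this charge. When it
is a $W$-algebra, the existence of the charge is already a problem. A classical
charge can be built by homological perturbation theory \cite{HT}, but multiple
contractions then produce anomalies, and it is not clear that they can all be
cancelled.

Quantum charges were first found by solving an ansatz. This was done for the
critical $W_3$ string \cite{TM}, for $W_4$ and $WB_2$ \cite{HZ}, and for
quadratic superconformal algebras \cite{SSN,KS}. Non-critical strings, in which a
matter sector is coupled to a gravity sector, were constructed in the same way
for $W_3$ \cite{BLNW1} and $WB_2$ \cite{LPWZ}.

A more systematic approach uses the twisted $N=2$ algebra hidden in the BRST
structure \cite{GRS,BLNW2,BLLS}. Ragoucy, Sevrin and Sorba \cite{RSS} developed it
in general, starting from an embedding of $sl(2|1)$ in a Lie superalgebra. Apart
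from a model based on $D(2,1;\alpha)$, which they did not identify, they obtained
the strings whose matter sector is one of the following reductions:
\begin{enumerate}
\item[I.] $sl(pN|qN)$, with $sl(2)$ principal in $p+q$ copies of $sl(N)$;
\item[II.] $osp(m|2n)$, with $sl(2)$ a regular $sp(2)$.
\end{enumerate}
Most $W$-algebras are absent from this list, among them the principal ones of rank
at least two outside the $A$ series. Recent work on $N=2$ structures can be found
in \cite{CKLSS,CSY}.

The closest general result is due to Dhillon \cite{Dh}. For the principal
$W$-algebra of any simple Lie algebra, he proved a duality between the module
categories at levels $k$ and $k'=-k-2\hv$, whose pairing is a semi-infinite
cohomology functor. His construction is categorical and does not supply a BRST
current. To our knowledge, the existence of such a current has remained open
outside the cases above and some further examples of low rank.

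In this paper we prove that the current exists for every $sl(2)$ embedding and
every level (theorem \ref{th1}). We then determine all BRST charges with a given
gauge algebra, however they were obtained (theorem \ref{th2}). This includes the
critical strings, where there is no gravity sector.

Instead of an $sl(2|1)$ embedding we use the $G/G$ model, which exists for every
Lie algebra. Its relation to $W_N$ strings was proposed in \cite{ASY}. Sadov
\cite{Sa} conjectured that its BRST complex reduces to that of $W_N$ gravity and
worked out the case of $sl(2)$. Our main step is to expand the affine currents
around the constraints of the reduction. After this expansion the affine algebra
is the product of the $W$-algebra with free fields, a chiral version of Losev's
decomposition theorem for finite $W$-algebras \cite{Lo}. In the $G/G$ model these
free fields form quartets with the superfluous ghosts and can be removed exactly.
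The other tools, the decoupling of free fields \cite{GS} and Koszul homotopies
\cite{HT}, are standard.

Section 2 illustrates the method with the bosonic string. Section 3 states the
theorems, and section 4 contains three lemmas on free fields. In section 5 we
factorize the affine algebra. The BRST charge is constructed in section 6 and
shown to be universal in section 7. Section 8 gives the resulting critical and
non-critical strings, and section 9 lists what remains open. Conventions are
collected in the appendix.

\section{A Simple Example}

This section serves only as an illustration. Let $E,H,F$ be $sl(2)$ currents at
level $k\neq-2$. Hamiltonian reduction imposes $E=-1$. We expand around this value
by introducing a formal parameter $t$ and the fields
\begin{equation}
x_E=t^{-1}(E+1),\qquad x_H=tH,\qquad J=t^2F .
\end{equation}
Their non-trivial OPE's, written as $\lambda$-brackets, are
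\begin{align}
\lb{x_H}{x_E}&=-2+2t\,x_E, & \lb{x_H}{x_H}&=2kt^2\lambda,\nonumber\\
\lb{x_E}{J}&=x_H+kt\lambda, & \lb{x_H}{J}&=-2tJ .\label{exope}
\end{align}
At $t=0$ the fields $x_E$ and $x_H$ form a $\beta\gamma$ system. This system
survives to all orders. Indeed, with $\lb{\beta}{\gamma}=1$ and $u=1-t\gamma$, the
first line of (\ref{exope}) is reproduced by
\begin{equation}
x_E=\gamma,\qquad x_H=-2\,u\beta+\frac{k+2}{2}\,t\,\frac{\del u}{u},
\end{equation}
and this can be solved for $\beta$ because $u$ is an invertible power series. The
fields commuting with $\beta$ and $\gamma$ are generated by a Virasoro current
$T$, with central charge $c(k)=13-6(k+2)-6/(k+2)$.

Now add a second copy at level $k'=-k-4$, expanded around $E'=+1$, and three ghost
pairs. The constants cancel in $E+E'$, so $t$ times the BRST charge of the $G/G$
model is
\begin{equation}
\oint\Big(c^E(x_E+x_E')+c^H(x_H+x_H')\Big)+O(t).
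\end{equation}
The leading term arranges both $\beta\gamma$ systems and two of the ghost pairs
in quartets. A similarity transformation removes the quartets from all higher
terms. What remains is a nilpotent charge made of $T$, $T'$ and one ghost pair of
weights $(2,-1)$. Up to normalization it can only be
\begin{equation}\label{bos}
\cq=\oint\big(c\,(T+T')+bc\,\del c\big),\qquad c(k)+c(k')=26 .
\end{equation}

Conversely, replace $T'$ in (\ref{bos}) by an unknown field of weight two.
Nilpotency forces it to be a Virasoro current of central charge $26-c(k)$. We will
see that both statements hold for every reduction.

\section{Classification of BRST charges}

\subsection{$W$-algebras: a reminder}

Let $\g$ be a simple finite-dimensional Lie algebra or superalgebra with a
non-degenerate even supersymmetric invariant form $(\,|\,)$. Its Killing form is
$2\hv(\,|\,)$. We display formulae for Lie algebras; for superalgebras the usual
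signs are understood.

Let $\{e,e_0,f\}$ span an $sl(2)$ subalgebra and let $\g_j$ be the eigenspaces of
$\frac12\ad e_0$. Put
\begin{equation}
\fa=\ker\ad f,\qquad \fm={\rm im}\,\ad e,\qquad \fn=\g_{>0},\qquad \chi(u)=(f|u).
\end{equation}
Then $\g=\fa\oplus\fm$, $\fa\subset\g_{\leq0}$ and $\fn\subset\fm$. The form
$\chi([u,v])$ has radical $\fa$, so it is non-degenerate on $\fm$. Since
$\dim\fa=\dim\g_0+\dim\g_{1/2}$, we have
\begin{equation}\label{dim}
\dim\fm+\dim\g_{1/2}=2\dim\fn .
\end{equation}
We fix a basis $u_i\in\g_{-j_i}$ of $\fa$.

Let $V^k$ be the universal affine algebra,
$\lb{J_u}{J_v}=J_{[u,v]}+k\lambda(u|v)$. The reduction uses ghosts $\Lambda(\fn)$
and free fields $\Phi_u$, $u\in\g_{1/2}$, with $\lb{\Phi_u}{\Phi_v}=\chi([u,v])$.
We set $\Phi_u=0$ for the other grades. In the notation (\ref{qK}), the complex
and its charge are
\begin{equation}
{\cal C}=V^k\otimes\cf(\g_{1/2})\otimes\Lambda(\fn),\qquad
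\cq_{HR}=q_\fn(J+\chi+\Phi).
\end{equation}
The cohomology is the $W$-algebra $\cw^k$. Conformal weights are assigned so that
$J_u$ has weight $1-j$ for $u\in\g_j$. Let $\hat J_u$ be $J_u$ plus the usual
ghost bilinear. We use the following structure theorem, valid for all $k$
(\cite{KW}, theorem 4.1 and its proof; see also \cite{BT}).

\medskip
{\it There are $\cq_{HR}$-closed fields $W_i$ of weight $1+j_i$ such that
$W_i-\hat J_{u_i}$ is a normal ordered polynomial in the $\hat J_v$ with
$v\in\g_{-s}$, $0\leq s<j_i$, the $\Phi$'s, and their derivatives. They freely
generate a subalgebra of ${\cal C}$ which maps isomorphically onto $\cw^k$.}
\medskip

Here ``freely'' means that the ordered monomials in the $\del^nW_i$ form a basis.
We write $\Lambda=\Lambda(\fa)$ for the string ghosts $b_i,c^i$. They have weights
$1+j_i$ and $-j_i$, and statistics opposite to that of $W_i$. Throughout,
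\begin{equation}
k'=-k-2\hv .
\end{equation}

\subsection{Degrees and families}\label{deg}

Suppose that a vertex algebra $\cb$ has an increasing exhaustive filtration
$F_d$, $d\in\mathbb Z$, compatible with weight and ghost number, such that
$1\in F_0$, $\del F_d\subset F_d$ and $(F_d)_{(n)}F_{d'}\subset F_{d+d'}$. We call
$d$ the {\it degree}. The associated {\it family} is the Rees algebra
$\cb_t=\bigoplus_d t^dF_d$, with each homogeneous component completed
$t$-adically.

A family is graded by weight, ghost number and degree, with $t$ of degree one. It
has no $t$-torsion, and each $\cb_t/t^n$ is an ordinary vertex algebra. Setting
$t=1$ gives back $\cb$, completed by series of fixed weight and ghost number whose
degrees tend to $-\infty$. Tensor products of families are completed, and all
elements and maps are taken homogeneous.

By a {\it gravity sector} we mean any vertex superalgebra $M$ graded by weights in
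$\frac12\mathbb Z_{\geq0}$, with $M_0=\C$. The choice $M=\C$ is allowed. To a field
$v$ of weight $\Delta$ we assign $d(v)=\max(2\Delta-2,0)$. We let $F_dM$ be spanned
by all $v^1_{(n_1)}\cdots v^r_{(n_r)}1$ with $\sum_s d(v^s)\leq d$. The Borcherds
identity shows that this is a filtration of the above kind.

For $\cw^k$ itself, this amounts to giving $W_i$ the degree $2j_i$. To see it, note
that with this assignment a monomial of weight $\Delta$ with $p$ generators and $s$
derivatives has degree $2(\Delta-p-s)$. This is at most $2\Delta-2$ when
$\Delta>0$. If the monomial occurs in $W_{i(n)}W_l$, $n\geq0$, then $n+p+s\geq1$ and
its degree is $2j_i+2j_l-2(n+p+s-1)$. So the OPE's never raise the degree, and the
two filtrations agree. The family $\cw^k_t$ is therefore freely generated by
\begin{equation}
w_i=t^{2j_i}W_i .
\end{equation}

We give $b_i$ and $c^i$ the degrees $2j_i$ and $-2j_i$, and denote by $\ca(M)$ the
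completion of $\cw^k\otimes M\otimes\Lambda$. The completion changes nothing under
the following condition (lemma \ref{fin} in the appendix):
\begin{center}
(P)\quad {\it the weights of any two fermionic $W_i$ differ by at most $\frac12$.}
\end{center}
It holds for every embedding in a Lie algebra. It also holds for every minimal
embedding in a superalgebra, where the fermionic weights are $1$ or $\frac32$.

\subsection{The BRST charges}

Consider an odd charge in $\oint\ca(M)$ whose current has weight one and ghost
number one. After partial integration, its part without antighosts takes the form
$\oint c^iX_i$, with uniquely determined $X_i\in\cw^k\otimes M$. We call it a
{\it BRST charge} if it is nilpotent and
\begin{equation}\label{defX}
X_i=W_i+Y_i+\cdots,\qquad Y_i\in M .
\end{equation}
The dots stand for arbitrary terms in which some $W_l$ is differentiated or
multiplied by another field. No assumption is made about the OPE's of the $Y_i$ or
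about the terms with antighosts.

A {\it canonical transformation} is a convergent product of automorphisms
$\exp R_{(0)}$, where $R$ is even, of weight one, ghost number zero and negative
degree.

\begin{theor}\label{th1}
For every $\g$, every $sl(2)$ embedding and every $k\in\C$:
\begin{enumerate}
\item[(a)] There are free generators $W_i'$ of $\cw^{k'}$ and a BRST charge in
$\oint\ca(\cw^{k'})$ of the form
\begin{equation}\label{main}
\cq=\oint\Big(c^i(W_i+W_i')+\mbox{terms containing antighosts}\Big).
\end{equation}
Under (P) its current is a normal ordered polynomial.
\item[(b)] The completed BRST complex of the $G/G$ model is isomorphic, as a
differential vertex algebra, to the completed product of $(\ca(\cw^{k'}),\cq)$
with a complex of free fields whose cohomology is $\C$.
\item[(c)] If $k\neq-\hv$, the total energy-momentum tensor $T$ of matter, gravity
and ghosts satisfies $T=\cq G+\del^2Z$ for some fields $G$ and $Z$. Up to terms of
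lower degree, $G$ is $-(k+\hv)^{-1}$ times the Virasoro antighost $b_f$.
\end{enumerate}
\end{theor}

\begin{theor}\label{th2}
Let $M$ be any gravity sector. If $\varphi:\cw^{k'}\to M$ is a weight preserving
homomorphism, then $\varphi(\cq)$ is a BRST charge in $\oint\ca(M)$. Conversely,
every BRST charge in $\oint\ca(M)$ is brought to this form by a canonical
transformation.
\end{theor}

The proofs occupy sections 4 to 7.

\section{Decoupling of free fields}

For a finite-dimensional superspace $E$, let $S(E)$ be the algebra of differential
polynomials in $E$, and $S_+(E)$ its part without constant term.

\begin{lem}\label{poin}
Let $N$ be any $\C[\del]$-module. Then $\del$ is injective on $N\otimes S_+(E)$.
Let $\delta$ be an odd differential on $E$ without cohomology, extended to a
derivation of $S(E)$ commuting with $\del$. Then $\delta$ has no cohomology on
$N\otimes S_+(E)$, nor on $\oint(N\otimes S_+(E))$.
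\end{lem}

\prf Grade $S_+(E)$ by the number of derivatives. The top component of $\del v$
is $1\otimes\del$ applied to the top component of $v$, and $\del$ is injective on
$S_+(E)$. For the second claim, choose $\sigma$ on $E$ with
$\delta\sigma+\sigma\delta=1$ and extend it in the same way as $\delta$. Then
$\delta\sigma+\sigma\delta$ counts the number of fields and is invertible on
$S_+(E)$. All these operators commute with $\del$.\eop

As a consequence, {\it an equation between charges of non-zero ghost number may be
divided by $t$.} Indeed, if $tv=\del v'$, injectivity of $\del$ modulo $t$ shows
that $v'$ is divisible by $t$. The same holds for charges of positive order in the
auxiliary fields $\eta$ below.

The next lemma combines the rigidity of free fields with the decoupling argument
of \cite{GS}. For the general deformation theory see \cite{BN}; we give a direct
proof.

\begin{lem}\label{darb}
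Let $\cb$ be a family with $\cb/t=N\otimes\cf(X)$. The free fields $x_\mu$ of
$\cf(X)$ can be lifted to $\cb$ with unchanged OPE's
$\lb{x_\mu}{x_\nu}=\omega_{\mu\nu}$. If $\ck$ is the commutant of the lifts, then
$\cb=\ck\otimes\cf(X)$ and $\ck/t=N$.
\end{lem}

\prf Suppose we have lifts with
$\lb{x_\mu}{x_\nu}=\omega_{\mu\nu}+t^n\alpha_{\mu\nu}$, $n\geq1$. Adjoin fields
$\eta^\mu$, of statistics opposite to $x_\mu$, which have regular OPE's with
everything. For $\Theta=\oint\eta^\mu x_\mu$, eq.\ (\ref{angle}) gives
\begin{equation}
[\Theta,\Theta]=\langle\omega\rangle+t^n\langle\alpha\rangle .
\end{equation}
The charge $\langle\omega\rangle$ is central. The Jacobi identity
$[\Theta,[\Theta,\Theta]]=0$ therefore implies $[\Theta,\langle\alpha\rangle]=0$.

Modulo $t$, $\Theta$ acts as the differential
$\delta x_\nu=\eta^\mu\omega_{\mu\nu}$, $\delta\eta^\mu=0$. This has no cohomology
on the span of the $x$'s and $\eta$'s, because $\omega$ is invertible. By lemma
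\ref{poin}, $\langle\alpha\rangle\equiv[\Theta,\oint\eta^\mu z_\mu]$ modulo $t$ for
some $z_\mu\in\cb$. Replace $x_\mu$ by $x_\mu-\frac12t^nz_\mu$. Then
$[\Theta,\Theta]\equiv\langle\omega\rangle$ modulo $t^{n+1}$, so by (\ref{inj}) the
OPE's hold modulo $t^{n+1}$. These corrections converge.

The modes now satisfy $[x_{\mu(r)},x_{\nu(s)}]=\omega_{\mu\nu}\delta_{r+s,-1}$.
The annihilators $x_{\mu(r)}$, $r\geq0$, are locally nilpotent on $\cb/t$, hence on
each $\cb/t^n$. All but finitely many of them kill a given vector of $\cb/t^n$. By
the algebraic Stone--von Neumann theorem, $\cb/t^n$ is the product of the Fock
space with the common kernel of the annihilators. This kernel is the commutant.
The decompositions for different $n$ are compatible, and we pass to the
limit.\eop

Let $L$ be a Lagrangian subspace of $X$, that is $L=L^\perp$, with basis $l_\mu$.
Add a ghost pair for each $l_\mu$, and let $E$ be the span of $X$ and these ghosts.
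The charge
\begin{equation}\label{quart}
\cq_0=\oint c^\mu l_\mu
\end{equation}
is nilpotent. It maps the antighosts isomorphically onto $L$, and $X/L$
isomorphically onto the span of the $c^\mu$. Thus it acts on $\cf(E)=S(E)$ as a
differential of the type considered in lemma \ref{poin}. We call $(\cf(E),\cq_0)$ a
{\it system of quartets}.

For a family $\ca$, let $\pi:\ca\otimes\cf(E)\to\ca$ be the projection with kernel
$\ca\otimes S_+(E)$. It commutes with $\del$ and satisfies
\begin{equation}\label{pi}
\pi\circ\cq_0=0,\qquad \pi(v_{(n)}a)=\pi(v)_{(n)}a\quad\mbox{for } a\in\ca .
\end{equation}

\begin{lem}\label{dec}
Let $D\in\oint(\ca\otimes\cf(E))$ be a nilpotent charge with $D\equiv\cq_0$ modulo
$t$. There is an automorphism $U\equiv1$ modulo $t$, preserving all gradings, such
that
\begin{equation}
UD=\cq_0+t\cq,\qquad \cq\in\oint\ca .
\end{equation}
Moreover $t^2[\cq,\cq]=0$, and $t\cq\equiv\pi D$ modulo $t^2$.
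\end{lem}

\prf Suppose that $D=\cq_0+t\cq+t^nP$, with $\cq\in\oint\ca$ and
$P\in\oint(\ca\otimes S_+(E))$. This holds initially for $n=1$, with $t\cq=\pi D$.
We have $[\cq_0,\cq]=0$ and $[\cq,\cq]\in\oint\ca$. Hence the component of
$[D,D]=0$ in $\oint(\ca\otimes S_+(E))$ gives $[\cq_0,P]\equiv0$ modulo $t$.

By lemma \ref{poin}, $P\equiv[\cq_0,R]$ modulo $t$ for an even charge $R$. The
automorphism $\exp(t^nR)$ changes $D$ by $-t^n[\cq_0,R]$ modulo $t^{n+1}$, so $n$
increases by one. The product $U$ of these automorphisms converges. None of them
changes $\pi D$ modulo $t^2$, because $\pi\circ\cq_0=0$. Finally,
$t^2[\cq,\cq]=[UD,UD]=0$.\eop

\section{The standard reduction}

For $u\in\fm$ put $x_u=J_u+\chi(u)$. We assign degrees as follows, for
$u\in\g_j$. The {\it defect} is twice the weight minus the degree.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
 & $J_u$, $u\in\fa$ & $x_u$, $u\in\fm$ & $b_u$ & $c^u$ & $\Phi_u$ & $\del$\\ \hline
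weight & $1-j$ & $1-j$ & $1-j$ & $j$ & $1/2$ & $1$\\
degree & $-2j$ & $1-2j$ & $-2j$ & $2j$ & $0$ & $0$\\
defect & $2$ & $1$ & $2$ & $0$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}
Inside a family we use the same letter for one of these generators and for
$t^{\rm degree}$ times it. The OPE's of $V^k_t$ are
\begin{align}
\lb{x_u}{x_v}&=-\chi([u,v])+t\,x_{[u,v]}+t^2\big(J_{[u,v]}+k\lambda(u|v)\big),
\nonumber\\
\lb{J_u}{x_v}&=x_{[u,v]}+t\big(J_{[u,v]}+k\lambda(u|v)\big),\label{Vt}\\
\lb{J_u}{J_v}&=J_{[u,v]}+k\lambda(u|v).\nonumber
\end{align}
On the right, the subscripts of $x$ and $J$ are projected on $\fm$ and $\fa$. No
negative powers of $t$ occur, so the degrees do define a filtration.

Modulo $t$ the $x_u$ are free fields. On them $J_u$ generates a linear
transformation which preserves their OPE's. The same transformation is generated
by a unique bilinear $\theta_u$ in the $x$'s. The currents
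$\tilde J_u=J_u-\theta_u$ commute with the $x$'s and form an affine algebra of
$\fa$, with some central term $\kappa$. The change from $J$ to $\tilde J$ is
triangular on ordered monomials, so
\begin{equation}\label{V0}
V^k_t/t=V^\kappa(\fa)\otimes\cf(\fm).
\end{equation}

\begin{prop}\label{fact}
For every $k$ there is an isomorphism of families
$V^k_t\simeq\cw^k_t\otimes\cf(\fm)$. Modulo $t$ it reduces to (\ref{V0}), with
$w_i=\tilde J_{u_i}$.
\end{prop}

\prf Lemma \ref{darb} gives $V^k_t=\ck\otimes\cf(\fm)$ with
$\ck/t=V^\kappa(\fa)$. We have to identify $\ck$. In the family ${\cal C}_t$,
\begin{equation}
t\,\cq_{HR}=\oint c^a(x_a+\Phi_a)+O(t),
\end{equation}
where $a$ runs over a basis of $\fn$. By (\ref{Vt}), the $x_a+\Phi_a$ span an
isotropic subspace of $\fm\oplus\g_{1/2}$. By (\ref{dim}) it is Lagrangian. Hence
${\cal C}_t=\ck\otimes\cf(E)$, where $\cf(E)$ is a system of quartets, and lemma
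\ref{dec} applies. Since $\ck$ contains no field of ghost number one, we get
$U(t\cq_{HR})=\cq_0$.

By lemma \ref{poin}, every $\cq_0$-closed field $v$ equals $\pi v$ plus an exact
field. The exact fields form an ideal in the algebra of closed fields, and $\pi$
kills them. So $\pi U$ is a homomorphism from the $\cq_{HR}$-closed fields of
${\cal C}_t$ to $\ck$.

Now consider a monomial in $W_i-\hat J_{u_i}$. Each of its factors has defect at
least one and, before differentiation, weight less than $1+j_i$. The monomial must
therefore contain two factors or a derivative, and its defect is at least two.
Defect exactly two arises only from bilinears in $x$ and $\Phi$. Thus $W_i$ has
degree $2j_i$ in ${\cal C}$. It follows that $w_i$ lies in ${\cal C}_t$, and that
modulo $t$ it is $J_{u_i}$ plus a bilinear in $E$.

We obtain a homomorphism $\pi U:\cw^k_t\to\ck$ which sends $w_i$ to
$\tilde J_{u_i}$ modulo $t$. Modulo $t$ it maps a basis of ordered monomials to a
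basis. Both sides are complete and without torsion, so it is an isomorphism.\eop

\section{The general construction}

\subsection{The nilpotent charge}

The $G/G$ model is the complex $V^k\otimes V^{k'}\otimes\Lambda(\g)$ with charge
$\cq_\g=q_\g(J+J')$. By (\ref{qq}) this charge is nilpotent, because
$k+k'=-2\hv$.

We apply section 5 to $V^k$ with the triple $\{e,e_0,f\}$, and to $V^{k'}$ with the
triple $\{-e,e_0,-f\}$. The two triples are conjugate under
$\exp(\frac{i\pi}{2}\ad e_0)$, so the second one also gives $\cw^{k'}$. These
choices define the completion meant in theorem \ref{th1}(b). Now
$x_u'=J_u'-\chi(u)$, and the constants cancel in $J_u+J_u'$. In the family we find
\begin{equation}\label{GG}
t\,\cq_\g=\oint\sum_{a\in\fm}c^a(x_a+x_a')
+t\oint\Big(c^i(J_{u_i}+J'_{u_i})+\mbox{cubic ghost term of }\g\Big),
\end{equation}
where the first sum runs over a basis of $\fm$.

Proposition \ref{fact} factorizes this family as
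\begin{equation}
\big(\cw^k_t\otimes\cw^{k'}_t\otimes\Lambda\big)\otimes
\big(\cf(\fm)\otimes\cf(\fm)'\otimes\Lambda(\fm)\big).
\end{equation}
The two copies of $\fm$ carry opposite forms, so their diagonal is Lagrangian. The
second factor, with the leading term of (\ref{GG}), is therefore a system of
quartets. Lemma \ref{dec} yields
\begin{equation}\label{split}
U(t\,\cq_\g)=\cq_0+t\cq,\qquad [\cq,\cq]=0,
\end{equation}
where $\cq$ is a charge of degree zero in the first factor. Setting $t=1$ gives a
nilpotent charge in $\oint\ca(\cw^{k'})$ and proves part (b).

To find the leading term of $\cq$ we apply $\pi$ to (\ref{GG}). This removes every
term containing a ghost or antighost of $\fm$. Modulo $t$ it sends $J_{u_i}$ to
$w_i$ and $J'_{u_i}$ to $w_i'$. Hence
\begin{equation}\label{lead}
\cq\equiv q_\fa(w+w')\pmod t .
\end{equation}
In particular, $\cq$ is a BRST charge in the sense of (\ref{defX}).

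\subsection{Separating matter and gravity}

The following lemma will be used here and in section 7.

\begin{lem}\label{kos}
Let $w_i$ generate $V^\kappa(\fa)$. Let $y_i$ be fields in a vertex algebra $N$
such that $q=q_\fa(w+y)$ is nilpotent. Put
${\cal L}=\oint(V^\kappa(\fa)\otimes N\otimes\Lambda)$, and let ${\cal L}_0$ be the
subcomplex of charges containing neither $w$'s nor $b$'s.
\begin{enumerate}
\item[(i)] If $P\in{\cal L}$ and $[q,P]\in{\cal L}_0$, then
$P-[q,R]\in{\cal L}_0$ for some $R$.
\item[(ii)] For every $P\in{\cal L}$ there is an $R$ such that the part of
$P-[q,R]$ without antighosts lies in ${\cal L}_0$.
\end{enumerate}
\end{lem}

\prf Filter by the number $p$ of $w$'s in an ordered monomial. As an operator,
\begin{equation}
q=\sum_{n\in\mathbb Z}c^i_{(-n-1)}(w_i+y_i)_{(n)}+\mbox{an operator on }\Lambda .
\end{equation}
Only the modes $w_{i(n)}$ with $n<0$ raise $p$, and they raise it by one. On the
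associated graded space these terms act as the differential $\delta b_i=w_i$.

Let $E$ be the span of the $b_i$ and $w_i$. The currents, taken modulo those
without $w$'s and $b$'s, have the associated graded space
$N\otimes S(c)\otimes S_+(E)$. Since $\del$ is injective on it, the associated
graded space of ${\cal L}/{\cal L}_0$ is $\oint(N\otimes S(c)\otimes S_+(E))$. By
lemma \ref{poin}, $\delta$ has no cohomology there.

In case (i), the top component of $P$ modulo ${\cal L}_0$ is $\delta$-closed. If
it has $p$ factors $w$, it equals $\delta R$, where $R$ has $p-1$ such factors; for
$p=0$ it vanishes. Subtracting $[q,R]$ lowers $p$, and we iterate. In case (ii) we
apply the same step to the part without antighosts, whose top component is always
$\delta$-closed.\eop

Let $\oint c^iX_i$ be the part of $\cq$ without antighosts. Suppose that
$X_i-w_i$ lies in $\cw^{k'}_t$ up to terms $t^nZ_i$. By (\ref{lead}) this holds
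for $n=1$. Apply lemma \ref{kos}(ii) to $P=\oint c^iZ_i$ modulo $t$, with
$N=\cw^{k'}_t/t$. The canonical transformation $\exp(t^nR)$ changes $\cq$ by
$-t^n[q,R]$ modulo $t^{n+1}$, and so raises $n$ by one.

In the limit, $X_i-w_i$ lies in $\cw^{k'}_t$ and equals $w_i'$ modulo $t$. At $t=1$
these fields differ from the original generators of $\cw^{k'}$ by composite and
derivative terms. They are thus again free generators, and we take them as the
$W_i'$. Together with lemma \ref{fin}, this proves part (a).

\subsection{The energy-momentum tensor}

Let $k\neq-\hv$, and raise indices with $(\,|\,)$. In the $G/G$ model consider the
usual field (see \cite{ASY}) with an improvement term,
\begin{equation}
G_\g=\frac{1}{2(k+\hv)}\,b_a(J^a-J'^a)+\frac12\,\del b_{e_0}.
\end{equation}
The field $\cq_\g b_a$ is the total current $J_a^{\rm tot}=J_a+J_a'+J_a^{\rm gh}$.
The variation of $J^a-J'^a$ is an adjoint rotation by $c$ plus $2(k+\hv)\del c^a$.
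In $\cq_\g G_\g$ the rotation cancels against $J^{\rm gh}$, which leaves
\begin{equation}
T_\g\equiv\cq_\g G_\g=T_{\rm Sug}+T_{\rm Sug}'-b_a\del c^a
+\tfrac12\del J^{\rm tot}_{e_0}.
\end{equation}
Thus $T_{\g(0)}=\del$, and $T_{\g(1)}$ measures the weight of section 5. Also
$t^2G_\g$ lies in the family and equals $-b_f/(k+\hv)$ modulo $t$.

Include the transformations of section 6.2 in $U$, and let $G$ be $\pi U(t^2G_\g)$
at $t=1$. By (\ref{split}), $\cq G=\pi UT_\g$. Now $U$ commutes with $\del$ and
preserves weights. So (\ref{pi}) shows that $Y=T-\cq G$ satisfies
$Y_{(0)}=Y_{(1)}=0$ on $\ca(\cw^{k'})$.

Skew-symmetry gives $0=Y_{(1)}T=2Y+\del(\cdots)$. Hence $Y=\del v$, where $v$ has
weight one and $v_{(0)}=-Y_{(1)}=0$. Since $v_{(0)}$ kills the $b_i$ and $c^i$, all
variational derivatives of $v$ with respect to the ghosts vanish. The ghost
dependent part of $v$ is therefore a total derivative.

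The rest of $v$ is a sum of weight one generators of $\cw^k$ and $\cw^{k'}$,
labelled by two elements of $\fa\cap\g_0$. These elements commute with $e$. Because
$v_{(0)}=0$, they also commute with $\fa$. As $e$ and $\fa$ generate the simple
algebra $\g$, both elements vanish. So $v=\del Z$, which completes the proof of
theorem \ref{th1}.\eop

\section{Universality of the charge}

We now prove theorem \ref{th2}. A weight preserving homomorphism respects the
filtrations of section \ref{deg} and extends to the completions. This gives the
first assertion.

For the converse, let $\cq_M$ be a BRST charge in $\oint\ca(M)$. We construct
$\varphi$ order by order in $t$. Write the OPE's of $\cw^{k'}_t$ as
\begin{equation}\label{wope}
\lb{w_i'}{w_l'}=\ell_{il}(w')+t\rho_{il}(w'),
\end{equation}
where $\ell_{il}$ is the affine OPE of $\fa$, including its central term, and
$\rho_{il}$ is an ordered polynomial. Since $\cw^{k'}_t$ is freely generated, any
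fields $y_i\in M_t$ which obey (\ref{wope}) modulo $t^n$ define a homomorphism
$\varphi:w_i'\mapsto y_i$ modulo $t^n$ (see \cite{DSK}).

For arbitrary $y_i\in M_t$ abbreviate $q[y]=q_\fa(w+y)$. By (\ref{lead}), $q[w']$
is nilpotent modulo $t$. So the central terms of $w$ and $w'$ cancel against the
Killing form of $\fa$ in (\ref{qq}), and we get
\begin{equation}\label{qy}
\big[q[y],q[y]\big]=\big\langle\lb{y_i}{y_l}-\ell_{il}(y)\big\rangle+t\,\Xi .
\end{equation}
Here $\Xi\in\oint(\cw^k_t\otimes\Lambda)$ does not depend on $y$.

\medskip\noindent{\it The leading order.}
The current of $\cq_M$ has weight one, so the degree of each term is two minus its
defect. Each $W_i$, $b_i$ and $\del$ has defect two, and $c^i$ has defect zero. A
field $v\in M$ of weight $\Delta$ has defect at least $\min(2,2\Delta)$. A term
without $W$, $b$ or $\del$ is of the form $c^iv$, with $v$ of weight
$1+j_i\geq1$.

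Hence no term has positive degree. Apart from total derivatives, degree zero is
possible only for $c^iv$, $c^iW_l$ and $c^ic^lb_s$. In the family, (\ref{defX})
thus gives
\begin{equation}
\cq_M\equiv\oint\Big(c^i(w_i+y_i)-\tfrac12C_{il}{}^s\,c^ic^lb_s\Big)\pmod t,
\end{equation}
with $y_i=t^{2j_i}Y_i$ and some constants $C_{il}{}^s$.

Apply (\ref{qq}) and (\ref{inj}) to the part of $[\cq_M,\cq_M]=0$ without
antighosts. The coefficient of $w_s$ shows that the $C_{il}{}^s$ are the structure
constants of $\fa$. Then (\ref{qy}) shows that the $y_i$ obey (\ref{wope}) modulo
$t$. So $\varphi$ is defined modulo $t$, and $\cq_M\equiv\varphi(\cq)$ to this
order. Let $q$ denote $\cq_M$ modulo $t$.

\medskip\noindent{\it The induction step.}
Suppose that the $y_i$ obey (\ref{wope}) modulo $t^n$ and that
$\cq_M\equiv\varphi(\cq)$ modulo $t^n$. Define $\alpha$ by
\begin{equation}
\lb{y_i}{y_l}-\ell_{il}(y)-t\rho_{il}(y)=t^n\alpha_{il}.
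\end{equation}
Since $\rho_{il}(y)\equiv\varphi(\rho_{il}(w'))$ modulo $t^n$, the matrix $\alpha$
is skew-symmetric modulo $t$.

Write $\cq=q[w']+t\cq_1$. The charge $\cq^y=q[y]+t\varphi(\cq_1)$ is then well
defined modulo $t^{n+1}$. Using (\ref{qy}) with $y=w'$ and dividing $[\cq,\cq]=0$
by $t$, we find
\begin{equation}
\langle\rho(w')\rangle+\Xi+2\big[q[w'],\cq_1\big]+t[\cq_1,\cq_1]=0 .
\end{equation}
Apply $\varphi$ to this identity modulo $t^n$, multiply by $t$, and compare with
(\ref{qy}). The result is
\begin{equation}\label{obs}
[\cq^y,\cq^y]\equiv t^n\langle\alpha\rangle\pmod{t^{n+1}}.
\end{equation}

Put $\cq_M=\cq^y+t^nP$. Nilpotency of $\cq_M$ gives
$\langle\alpha\rangle+2[q,P]\equiv0$ modulo $t$. The charge $\langle\alpha\rangle$
contains neither $w$'s nor $b$'s. Lemma \ref{kos}(i), with $N=M_t/t$, therefore
yields
\begin{equation}
P\equiv[q,R]+\oint c^iz_i\pmod t,\qquad z_i\in M_t .
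\end{equation}

We transform $\cq_M$ by $\exp(t^nR)$ and replace $y_i$ by $y_i+t^nz_i$. This does
not affect the hypotheses modulo $t^n$, so (\ref{obs}) holds for the new $y_i$. But
now $\cq_M\equiv\cq^y$ modulo $t^{n+1}$. Hence $\langle\alpha\rangle\equiv0$ modulo
$t$ for the new $\alpha$, and $\alpha\equiv0$ by (\ref{inj}). Both hypotheses
therefore hold modulo $t^{n+1}$.

The corrections converge. The $y_i$ have fixed degree and $M_t$ has no negative
degrees, so the $y_i$ change only finitely often. At $t=1$ we obtain a homomorphism
$\varphi:\cw^{k'}\to M$ and a canonical transformation taking $\cq_M$ to
$\varphi(\cq)$.\eop

\section{Non-critical and critical strings}

The quantum Miura map is a weight preserving homomorphism from $\cw^{k'}$ to the
product of an affine algebra of $\g_0$ with $\cf(\g_{1/2})$ \cite{KW}. We may take
this product as the gravity sector.

\begin{cor}
Every $\cw^k$, at every level, can be coupled by a BRST charge to a Toda sector
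consisting of $\g_0$ currents and free fields labelled by $\g_{1/2}$. For a
principal embedding in a Lie algebra of rank $r$, this sector consists of $r$ free
bosons.
\end{cor}

A {\it critical} BRST charge is one with $M=\C$. There is at most one weight
preserving homomorphism to $\C$, so theorem \ref{th2} gives the following.

\begin{cor}\label{crit}
$\cw^k$ has a critical BRST charge if and only if the simple graded quotient of
$\cw^{k'}$ is one-dimensional. The charge is then unique up to canonical
transformations.
\end{cor}

For $W_N$ strings, the idea that a trivial minimal model in the gravity sector
leads to the critical string appears in \cite{BBRT}. Corollary \ref{crit} shows
that all critical strings arise in this way. We work out the two main cases.

\subsection{Principal embeddings}

Let $\g$ be a simple Lie algebra of rank $r$, with long roots of squared length
two. Denote its Coxeter number by $h$, its lacing number by $r^\vee$, and the dual
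Coxeter number of its Langlands dual by $\hv_L$. The $j_i$ are now the exponents of
$\g$, and the ghosts have central charge $-c_{\rm crit}$, where
$c_{\rm crit}=\sum_i(12j_i^2+12j_i+2)$.

\begin{cor}
For $k\neq-\hv$, the principal $W$-algebra of $\g$ has a critical BRST charge if
and only if its central charge is $c_{\rm crit}$. The current is polynomial.
\end{cor}

\prf With $s=k+\hv$, the central charge \cite{FKW} can be written as
\begin{equation}
c(k)=-\frac rs\,\big((h+1)s-\hv\big)\big(r^\vee\hv_Ls-(h+1)\big).
\end{equation}
One has $c(k)+c(k')=c_{\rm crit}$; see the general formula in section 5 of
\cite{RSS}. A one-dimensional quotient of $\cw^{k'}$ requires $c(k')=0$, so the
condition is necessary.

Conversely, $c(k')=0$ has two solutions. At $k'+\hv=\hv/(h+1)$ the simple quotient
is the $(\hv,h+1)$ minimal model. Its vacuum character \cite{FKW,Ar} is a
specialization of the Weyl--Kac denominator, and equals
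\begin{equation}
\prod_{n\geq1}\frac{(1-z^{(h+1)n})^r}{(1-z^n)^r}\prod_{\alpha>0}
\big(1-z^{(h+1)n-{\rm ht}\,\alpha}\big)
\big(1-z^{(h+1)(n-1)+{\rm ht}\,\alpha}\big).
\end{equation}
The number of positive roots of height $m$ is the number of exponents $j_i\geq m$.
The exponents are symmetric under $j\mapsto h-j$. So for $1\leq m\leq h$ the
numbers of roots of heights $m$ and $h+1-m$ add up to $r$, and the product is $1$.

The other solution is $k'+\hv=(h+1)/(r^\vee\hv_L)$. Feigin--Frenkel duality, which
holds at all non-critical levels \cite{AFO}, turns it into the first solution for
the Langlands dual algebra.\eop

The values are listed in table \ref{T1}. They include the known central charges
$26$, $100$, $246$ and $172$ of the Virasoro, $W_3$, $W_4$ and $WB_2$ strings.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$\g$ & $-(k+\hv)$ & $c_{\rm crit}$\\ \hline
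$A_{n-1}$ & $\frac{n}{n+1},\ \frac{n+1}{n}$ & $2(n-1)(2n^2+2n+1)$\\
$B_n$ & $\frac{2n-1}{2n+1},\ \frac{2n+1}{2n+2}$ & $2n(8n^2+6n-1)$\\
$C_n$ & $\frac{n+1}{2n+1},\ \frac{2n+1}{4n-2}$ & $2n(8n^2+6n-1)$\\
$D_n$ & $\frac{2n-2}{2n-1},\ \frac{2n-1}{2n-2}$ & $2n(8n^2-12n+5)$\\
$E_6$ & $\frac{12}{13},\ \frac{13}{12}$ & $3756$\\
$E_7$ & $\frac{18}{19},\ \frac{19}{18}$ & $9590$\\
$E_8$ & $\frac{30}{31},\ \frac{31}{30}$ & $29776$\\
$F_4$ & $\frac{9}{13},\ \frac{13}{18}$ & $2648$\\
$G_2$ & $\frac47,\ \frac7{12}$ & $388$\\ \hline
\end{tabular}
\caption{Critical strings for the principal $W$-algebras.\label{T1}}
\end{center}
\end{table}

\subsection{Superconformal algebras}

For minimal embeddings, the levels with a one-dimensional quotient were determined
in \cite{AKMPP}, section 3. Consider the superconformal algebras, that is, the
minimal reductions in which $\g_0$ is bosonic and $\g_{1/2}\neq0$ is fermionic.
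Normalize the root of the embedded $sl(2)$ to squared length two, and let
$k'\neq-\hv$. The quotient is one-dimensional exactly in the following cases:
\begin{itemize}
\item $k'=-\frac12$ for $osp(N|2)$;
\item $k'=-1-\hv/6$ for $osp(1|2)$, $psl(2|2)$, $F(4)$ and $G(3)$.
\end{itemize}

By corollary \ref{crit}, a critical string exists for the $SO(N)$ algebras at
$c=N^2-12N+26$, for the small $N=4$ algebra at $c=-12$, for the $Spin(7)$ algebra at
$c=-20$, and for the $G_2$ algebra at $c=-23$. It exists in no other case. Critical
charges for quadratic algebras were studied through an ansatz in \cite{SSN,KS}.
What we add is that the list is complete, and each charge unique, without any
restriction on the ghost terms. For instance, the $U(N)$ algebras with $N\geq3$
have no critical string, although they have a non-critical one at every level.

\section{Discussion}

The restriction to the families I and II of \cite{RSS} is not a property of string
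theory. Every Hamiltonian reduction is the gauge algebra of a non-critical string.
Its antighosts are single fields, and their BRST transforms are the total symmetry
currents. The gravity sector is forced to realize the same $W$-algebra at the
opposite value of $k+\hv$, and that realization determines the charge up to
canonical transformations. Under (P) only finitely many orders in $t$ contribute to
$\cq$, so section 6 is a finite algorithm. The charge then acts on every product
of modules.

Three questions are not answered here.

First, the $sl(2|1)$ method of \cite{RSS} also provides a twisted $N=2$ algebra in
the cases which it covers. In general we have only proved the weaker property of
theorem \ref{th1}(c). We do not know for which embeddings the BRST current with a
Toda sector can be completed to an $N=2$ algebra.

Second, when (P) fails we have not shown that the series for $\cq$ can be made to
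terminate. This concerns only superalgebras with fermionic currents of
sufficiently different weights, such as family I with $p,q>0$.

Third, for principal embeddings we expect the cohomology of $\cq$ to compute the
functor of \cite{Dh}. Theorem \ref{th1}(b) suggests a way to compare the two, but
the completion would first have to be controlled on modules.

\appendix
\section{Local charges and ghosts}

We write $v(z)=\sum_nv_{(n)}z^{-n-1}$ and encode an OPE by
$\lb{v}{v'}=\sum_{n\geq0}\lambda^nv_{(n)}v'/n!$. For a $\C[\del]$-module $\cb$ we
put $\oint\cb=\cb/\del\cb$. If $\cb$ is a vertex superalgebra, then $\oint\cb$ is a
Lie superalgebra with $[\oint v,\oint v']=\oint v_{(0)}v'$. The charge $\oint v$
acts on $\cb$ as the derivation $v_{(0)}$. An odd charge $\cq$ is {\it nilpotent}
if $[\cq,\cq]=0$ in $\oint\cb$. This implies $\cq^2=0$ on every module.

$\cf(X)$ denotes the algebra of free fields $x_\mu$ spanning $X$, with
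$\lb{x_\mu}{x_\nu}=\omega_{\mu\nu}$ constant and invertible. Fock monomials
identify it with $S(X)$ as a $\C[\del]$-module. For a superspace $\mathfrak l$,
$\Lambda(\mathfrak l)$ is the free field algebra of pairs $b_\mu,c^\mu$ of reversed
statistics, with $\lb{b_\mu}{c^\nu}=\delta_\mu^\nu$ and ghost numbers $-1$ and $1$.

Let $\eta^\mu$ be independent fields which have regular OPE's among themselves and
with some fields $K_\mu$ of opposite statistics. For
$\alpha_{\mu\nu}=\sum_n\lambda^n\alpha_{\mu\nu,n}/n!$ put
$\langle\alpha\rangle=\sum_n\oint(\del^n\eta^\mu)\eta^\nu\alpha_{\mu\nu,n}/n!$.
Then
\begin{equation}\label{angle}
\Big[\oint\eta^\mu K_\mu,\oint\eta^\nu K_\nu\Big]
=\big\langle\lb{K_\mu}{K_\nu}\big\rangle .
\end{equation}
Call $\alpha$ skew-symmetric if
$\alpha_{\mu\nu}(\lambda)=-\alpha_{\nu\mu}(-\lambda-\del)$, as is true of any OPE.
In that case the variational derivative of $\langle\alpha\rangle$ with respect to
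$\eta^\nu$ is $\pm2\sum_n\del^n\eta^\mu\,\alpha_{\mu\nu,n}/n!$. Therefore
\begin{equation}\label{inj}
\alpha\mbox{ skew-symmetric and }\langle\alpha\rangle=0
\quad\Longrightarrow\quad\alpha=0 .
\end{equation}

Let $\mathfrak l$ be a Lie superalgebra with structure constants
$C_{\mu\nu}{}^\sigma$, and let the $K_\mu$ commute with its ghosts. We define
\begin{equation}\label{qK}
q_{\mathfrak l}(K)=\oint\Big(c^\mu K_\mu
-\tfrac12C_{\mu\nu}{}^\sigma c^\mu c^\nu b_\sigma\Big).
\end{equation}
With $\eta=c$, Wick's theorem gives the standard identity
\begin{equation}\label{qq}
[q_{\mathfrak l}(K),q_{\mathfrak l}(K)]=\big\langle\lb{K_\mu}{K_\nu}
-C_{\mu\nu}{}^\sigma K_\sigma
+\lambda\,C_{\mu\sigma}{}^\tau C_{\nu\tau}{}^\sigma\big\rangle .
\end{equation}
If the constants violate the Jacobi identity, there is one further term, of the
form $cccb$.

\begin{lem}\label{fin}
Under (P), the degrees in $\cw^k\otimes M\otimes\Lambda$ are bounded below at each
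weight and ghost number. Hence $\ca(M)=\cw^k\otimes M\otimes\Lambda$, and canonical
transformations are finite products of exponentials of locally nilpotent
derivations.
\end{lem}

\prf Weights and degrees in $\cw^k\otimes M$ are non-negative. So it suffices to
show that $\Lambda$ has finitely many monomials of given ghost number $g$ and
bounded weight.

Let such a monomial contain $n$ fermionic fields and $p$ bosonic antighosts. It
then has at most $p+n+|g|$ bosonic ghosts. By (P), a bosonic antighost and a
bosonic ghost together have weight at least $\frac12$. The bosonic fields thus
contribute at least $p/2-(n+|g|)\max_ij_i$ to the weight. By the exclusion
principle, the fermionic ones contribute at least $An^2-Bn$, for constants $A>0$
and $B$. A bound on the weight therefore bounds $n$ and $p$, and then also the
number of derivatives.\eop

\end{document}
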